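\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Strong solutions of SDE's with local time drift]{A Short Construction of Strong Solutions of SDE's with Local Time Drift and Multidimensional Fractional Brownian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give an elementary proof of a theorem of Ba\~nos, Ortiz-Latorre, Pilipenko and Proske: the SDE driven by a $d$-dimensional fractional Brownian motion with $H<1/(2(d+2))$, whose drift is a multiple of the local time of the unknown process, has a Malliavin differentiable strong solution. We differentiate the mollified equation with respect to the mollification parameter and with respect to the noise. Both derivatives solve the same scalar linear equation, and one pathwise estimate controls them.
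\end{abstract}

\maketitle

\section{Introduction}

Let $B^H$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H<1/2$. We study the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
X_t^x=x+\alpha L_t(X^x)\,\mathbf 1_d+B_t^H,\qquad 0\le t\le T,
\end{equation}
where $x\in\R^d$, $\alpha\in\R$ and $\mathbf 1_d=(1,\dots,1)$. The local time at zero is defined as the limit in probability
\begin{equation}\label{LT}
L_t(X^x)=\lim_{\eps\searrow0}\int_0^t\varphi_\eps(X_s^x)\,ds,\qquad
\varphi_\eps(y)=(2\pi\eps)^{-d/2}e^{-|y|^2/(2\eps)}.
\end{equation}
A \emph{solution} is a continuous process for which, at every $t$, the limit \eqref{LT} exists and \eqref{SDE} holds a.s. It is \emph{strong} if it is adapted to the augmented filtration $\F$ of $B^H$.

Equation \eqref{SDE} is the fractional analogue of the equation for the skew Brownian motion \cite{HS}. Ba\~nos, Ortiz-Latorre, Pilipenko and Proske \cite[Theorem 5.1]{BOPP} showed that for $H<1/(2(d+2))$ and all $\alpha$ it has a Malliavin differentiable strong solution. They build a weak solution by Girsanov's theorem, estimate a series of iterated integrals by means of shuffles and Gaussian inequalities, and conclude with a compactness criterion from Malliavin calculus.

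There are also general theories of SDE's with distributional drift, which reach larger values of $H$. Catellier and Gubinelli \cite{CG} obtain existence and uniqueness for $H<1/(2(d+1))$ from nonlinear Young integration and Girsanov's theorem. In our range their approach can do without Girsanov's theorem, but it still rests on the theory of nonlinear Young equations, and it does not address the Malliavin derivative. Galeati and Gerencs\'er \cite{GG} prove Malliavin differentiability for $H<1/(2(d+1))$, using variants of L\^e's stochastic sewing lemma \cite{Le} together with Young differential equations. Stochastic sewing also underlies the results on measure drifts in \cite{ART,BLMy} and the recent work \cite{BLMa} on integrable drifts.

Our purpose is to prove the theorem of \cite{BOPP}, in its full original range, without these tools. We use no change of measure, no stochastic sewing, no nonlinear Young integral and no compactness criterion. The only equations we solve are classical ODE's. The proof rests on three observations.
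\begin{enumerate}
\item The mollified equation is a scalar ODE for a nondecreasing function. An ordinary integration by parts therefore reduces integrals along its solution to integrals along the noise.
\item The drift essentially stops once it has pushed the solution beyond the range of the noise. This gives the exponential moments we need.
\item The derivative of the solution in $\eps$ is explicit and of order $\eps^{-1/2}$, which is integrable at $0$. The estimate that shows this also bounds the Malliavin derivative.
\end{enumerate}

Several ingredients come from earlier work. Measuring the noise by the Fourier transform of its occupation measure is the idea of \cite{CG}. Our Proposition \ref{prop:N} is a moment version of \cite[Theorem 1.4]{CG} (see also \cite{GGu}), and Lemma \ref{lem:ibp} is an elementary relative of \cite[Theorem 1.6]{CG}. The recursion by which we prove Proposition \ref{prop:N} is modelled on moment inequalities for weakly dependent sums \cite[Chapter 2]{Rio}. The finite variation of the drift was exploited in \cite{ART,BLMy}, and the linearized equation was controlled through Young's inequality in \cite{Le,GG}. None of these results is used as a black box. Apart from textbook facts, the principal ones being recalled in Section \ref{sec:frame}, everything is proved here.

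The note is arranged as follows. Section \ref{sec:frame} fixes the framework. Section \ref{sec:ibp} contains the integration by parts, and Section \ref{sec:occ} the required estimate for the noise. In Section \ref{sec:main} we state and prove the theorem and add a short proof of uniqueness. Young's inequality is proved in the Appendix.

\section{Framework}\label{sec:frame}

\subsection{Fractional Brownian motion}
We write $B=B^H$. By \cite[Section 5.1.3]{Nua} there is a $d$-dimensional Wiener process $W$ generating $\F$ such that $B_t=\int_0^tK_H(t,\theta)\,dW_\theta$, where $c_H>0$ is a constant and, for $0<\theta<t$,
\[
K_H(t,\theta)=c_H\Big[\Big(\frac\theta t\Big)^{\frac12-H}(t-\theta)^{H-\frac12}
+\Big(\frac12-H\Big)\theta^{\frac12-H}\int_\theta^tu^{H-\frac32}(u-\theta)^{H-\frac12}\,du\Big].
\]
In particular $\int_0^tK_H(t,\theta)^2d\theta=t^{2H}$. Both terms of $K_H$ are positive. Keeping only the first, and only $\theta\ge(r+t)/2$, we get a constant $c>0$ with
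\begin{equation}\label{LND}
\int_r^tK_H(t,\theta)^2\,d\theta\ge 2c\,(t-r)^{2H},\qquad 0\le r<t.
\end{equation}
Differentiation gives
\begin{equation}\label{dK}
|\partial_tK_H(t,\theta)|=c_H\Big(\frac12-H\Big)\Big(\frac\theta t\Big)^{\frac12-H}(t-\theta)^{H-\frac32}\le c_H(t-\theta)^{H-\frac32}.
\end{equation}
Let $\|\cdot\|_p$ be the norm of $L^p(\Omega)$. By Fernique's theorem, $M:=\sup_{t\le T}|B_t|$ satisfies $\|M\|_p\le C\sqrt p$ for all $p\ge1$.

\subsection{Malliavin calculus}
We denote by $D=(D^1,\dots,D^d)$ the Malliavin derivative with respect to $W$, and by $\D^{1,2}$ its domain in $L^2(\Omega)$. Besides the chain rule we use the following closedness property \cite[Lemma 1.2.3]{Nua}: if $G_n\in\D^{1,2}$, $G_n\to G$ in $L^2(\Omega)$ and $\sup_nE\int_0^T|D_\theta G_n|^2d\theta<\infty$, then $G\in\D^{1,2}$.

\subsection{Notation}
From now on $H<1/(2(d+2))$. This allows us to fix $\beta$ and $\gamma$ with
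\begin{equation}\label{exp}
H(d+2)<\beta<\tfrac12<\gamma<1-\beta.
\end{equation}
We put $v=\alpha\mathbf 1_d$ and write
\[
[g]=\sup_{0\le s<t\le T}\frac{|g_t-g_s|}{(t-s)^\gamma}
\]
for the $\gamma$-H\"older seminorm. Constants $C$ are deterministic and may change from line to line. They depend only on $d,H,T,\alpha,\beta,\gamma$ and an upper bound for $|x|$.

\section{An integration by parts estimate}\label{sec:ibp}

For $\xi\in\R^d$ and a Schwartz function $f$ with Fourier transform $\hat f$, define
\[
\Phi^\xi_t=\int_0^te^{i\ip\xi{B_r}}dr,\qquad
N=\int_{\R^d}(1+|\xi|)^2\,[\Phi^\xi]\,d\xi,\qquad
\|f\|_*=\sup_{\xi}\frac{|\hat f(\xi)|}{1+|\xi|}.
\]
Since $\hat\varphi_\eps(\xi)=e^{-\eps|\xi|^2/2}$ and $ue^{-u^2/2}\le1$, we have for all $\eps,\eta>0$ and $1\le j\le d$
\begin{equation}\label{norms}
\|\partial_j\varphi_\eps\|_*\le1,\qquad
\|\partial_\eps\varphi_\eps\|_*\le\frac1{2\sqrt\eps},\qquad
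\|\varphi_\eps-\varphi_\eta\|_*\le|\sqrt\eps-\sqrt\eta|.
\end{equation}

The following lemma is deterministic. It holds for every path of $B$ with $N<\infty$.

\begin{lem}\label{lem:ibp}
Let $\ell:[0,T]\to\R$ be continuous and nondecreasing with $\ell_0=0$, and let $f$ be a Schwartz function. Then
\[
\Big[\int_0^\cdot f(x+v\ell_r+B_r)\,dr\Big]\le N\,(1+|v|\ell_T)\,\|f\|_*.
\]
\end{lem}

\begin{proof}
For $s<t$, integration by parts gives
\[
\int_s^te^{i\ip\xi{v\ell_r+B_r}}dr
=e^{i\ip\xi v\ell_t}(\Phi^\xi_t-\Phi^\xi_s)
-i\ip\xi v\int_s^t(\Phi^\xi_r-\Phi^\xi_s)\,e^{i\ip\xi v\ell_r}\,d\ell_r.
\]
The right side has modulus at most $(1+|\xi|)(1+|v|\ell_T)[\Phi^\xi](t-s)^\gamma$. Now multiply by $(2\pi)^{-d}\hat f(\xi)e^{i\ip\xi x}$ and integrate over $\xi$.
\end{proof}

\section{The occupation measure of fractional Brownian motion}\label{sec:occ}

\begin{prop}\label{prop:N}
We have $\|N\|_p\le Cp^\beta$ for all $p\ge1$. Consequently $Z:=(1+N)(1+M)$ satisfies $E[e^{\lambda Z}]<\infty$ for every $\lambda>0$.
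\end{prop}

\begin{proof}
Fix $\xi$, and let $g_u$ be the real or the imaginary part of $e^{i\ip\xi{B_u}}$. Given $\F_r$ with $r<u$, the vector $B_u$ is Gaussian with covariance $\int_r^uK_H(u,\theta)^2d\theta$ times the identity. So \eqref{LND} yields
\[
\int_r^T\big|E[g_u|\F_r]\big|\,du\le\kappa:=\int_0^Te^{-c|\xi|^2u^{2H}}du\le C(1+|\xi|)^{-1/H}.
\]
Fix $s$ and put $S_t=\int_s^tg_u\,du$ for $t\ge s$. For even $p\ge2$, the fundamental theorem of calculus, used twice, and conditioning on $\F_r$ give
\[
E[S_t^p]=p(p-1)\int_s^tE\Big[S_r^{p-2}g_r\int_r^tg_u\,du\Big]dr
\le p(p-1)\,\kappa\int_s^tE[S_r^{p-2}]\,dr.
\]
By induction $E[S_t^{p}]\le\frac{p!}{(p/2)!}(\kappa(t-s))^{p/2}$, so $\|S_t\|_p\le\sqrt{p\kappa(t-s)}$. Also $|S_t|\le t-s$. Taking the geometric mean of these bounds with weights $2\beta$ and $1-2\beta$, we obtain
\[
\|\Phi^\xi_t-\Phi^\xi_s\|_p\le2(p\kappa)^\beta(t-s)^{1-\beta}.
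\]

Next comes Kolmogorov's chaining. Let $\Delta_n$ be the largest modulus of the increments of $\Phi^\xi$ over the $2^n$ dyadic subintervals of $[0,T]$ of length $2^{-n}T$. Up to endpoints, any $[s,t]$ is a disjoint union of dyadic intervals, with at most two of each length. Hence $[\Phi^\xi]\le C\sum_{n\ge0}2^{n\gamma}\Delta_n$. Fix an even $p_0$ with $1/p_0<1-\beta-\gamma$. Bounding $\Delta_n^p$ by the sum of the $p$-th powers, we find for even $p\ge p_0$
\[
\big\|[\Phi^\xi]\big\|_p\le C(p\kappa)^\beta\sum_{n\ge0}2^{n(\gamma+\frac1p-1+\beta)}\le Cp^\beta(1+|\xi|)^{-\beta/H}.
\]
Since $\beta/H>d+2$, Minkowski's inequality gives $\|N\|_p\le Cp^\beta$. This extends to all $p\ge1$ by monotonicity of the norms.

Finally, $\|Z\|_p\le Cp^{\beta+1/2}$ by the Cauchy--Schwarz inequality. As $\beta+\frac12<1$, the series $\sum_p\lambda^pE[Z^p]/p!$ converges for every $\lambda$.
\end{proof}

\section{Existence of strong solutions}\label{sec:main}

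We can now state the result of \cite{BOPP}.

\begin{thm}\label{thm:main}
Let $d\ge1$, $H<1/(2(d+2))$ and $\alpha\in\R$. For every $x\in\R^d$, equation \eqref{SDE} has a strong solution $X^x$, and $(t,x)\mapsto X^x_t$ is a.s.\ continuous. For all $t\in[0,T]$, the components of $X_t^x$ belong to $\D^{1,2}$.
\end{thm}

The same estimates give uniqueness, without the assumption on stochastic exponentials made in \cite[Proposition 5.2]{BOPP}. This is not needed for the theorem.

\begin{prop}\label{prop:uniq}
Under the same conditions, every solution of \eqref{SDE}, adapted or not, is indistinguishable from $X^x$.
\end{prop}

We work on the almost sure event $\{Z<\infty\}$. For $\eps>0$, let $\ell^\eps$ solve the scalar ODE
\begin{equation}\label{ODE}
\ell^\eps_t=\int_0^t\varphi_\eps(X^\eps_s)\,ds,\qquad X^\eps_s:=x+v\ell^\eps_s+B_s.
\end{equation}
The function $\varphi_\eps$ is positive and smooth with bounded derivatives. By classical ODE theory, $\ell^\eps$ is therefore nondecreasing, adapted, continuous in $(t,x)$ and continuously differentiable in $\eps$. The linearization of \eqref{ODE} involves the process
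\[
A_t=\int_0^t\ip v{\nabla\varphi_\eps(X^\eps_s)}\,ds,
\]
whose dependence on $\eps$ we suppress. The proof of Theorem \ref{thm:main} has three steps:
\begin{enumerate}
\item we bound the solutions of the linearized equation uniformly in $\eps$;
\item we apply this bound to $\partial_\eps\ell^\eps$ and obtain a strong solution;
\item we apply it to $D\ell^\eps$ and obtain Malliavin differentiability.
\end{enumerate}
The first step is the following lemma.

\begin{lem}\label{lem:key}
For all $\eps>0$, $t\in[0,T]$ and Schwartz functions $f$,
\begin{gather}
\Big[\int_0^\cdot f(X^\eps_r)\,dr\Big]\le CZ\,\|f\|_*,\label{key1}\\
\Big[\int_0^\cdot e^{A_t-A_r}f(X^\eps_r)\,dr\Big]\le e^{CZ}\,\|f\|_*.\label{key2}
\end{gather}
\end{lem}

\begin{proof}
The number $b=\sup\{\varphi_\eps(y):\eps>0,\ |y|\ge1\}$ is finite. As soon as $|v|\ell^\eps_s\ge|x|+M+1$, we have $|X^\eps_s|\ge1$, and so $\ell^\eps$ grows at rate at most $b$. Thus
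\begin{equation}\label{apriori}
|v|\ell^\eps_T\le|x|+M+1+b|v|T\le C(1+M),
\end{equation}
and \eqref{key1} follows from Lemma \ref{lem:ibp}.

By \eqref{key1} and \eqref{norms} we have $[A]\le CZ$. Since $A_0=0$ and $Z\ge1$, the function $g_r=e^{A_t-A_r}$ satisfies $|g_0|+[g]\le e^{CZ}$. Now \eqref{key2} follows from \eqref{key1} and Young's inequality (Lemma \ref{lem:young}) with $h=\int_0^\cdot f(X^\eps_r)\,dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} Differentiating \eqref{ODE} in $\eps$, we see that $z=\partial_\eps\ell^\eps$ solves $z'=A'z+(\partial_\eps\varphi_\eps)(X^\eps)$ with $z_0=0$. Hence, by \eqref{key2} and \eqref{norms},
\[
|\partial_\eps\ell^\eps_t|=\Big|\int_0^te^{A_t-A_r}(\partial_\eps\varphi_\eps)(X^\eps_r)\,dr\Big|\le\frac{e^{CZ}}{2\sqrt\eps}.
\]
This is integrable at $\eps=0$, so $\ell^\eps$ has a limit $\ell$ as $\eps\searrow0$, and
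\begin{equation}\label{rate}
\sup_{t\le T}|\ell^\eps_t-\ell_t|\le e^{CZ}\sqrt\eps.
\end{equation}
The bound is locally uniform in $x$. So $\ell$ is nondecreasing in $t$, and $X^x:=x+v\ell+B$ is adapted and continuous in $(t,x)$.

To identify $\ell$, we use \eqref{key1} with $f=\varphi_\eta-\varphi_\eps$ and \eqref{norms}:
\[
\Big|\int_0^t\varphi_\eta(X^\eps_r)\,dr-\ell^\eps_t\Big|\le CZ\,|\sqrt\eta-\sqrt\eps|.
\]
Letting first $\eps\searrow0$ and then $\eta\searrow0$ shows that the limit \eqref{LT} exists a.s.\ and equals $\ell_t$. Thus $X^x$ is a strong solution.

\emph{Malliavin differentiability.} For fixed $\eps$, the chain rule and Gronwall's argument show that the Picard iterates of \eqref{ODE} are bounded in $\D^{1,2}$, uniformly in time. So $\ell^\eps_t\in\D^{1,2}$, and for $0<\theta<t$
\[
D^j_\theta\ell^\eps_t=\int_\theta^t\big(A'_s\,D^j_\theta\ell^\eps_s+K_H(s,\theta)\,\partial_j\varphi_\eps(X^\eps_s)\big)\,ds,
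\]
while $D_\theta\ell^\eps_t=0$ for $\theta>t$. This is the same linear equation as before, with another source term. Put
\[
Q_s=\int_\theta^se^{A_t-A_r}\partial_j\varphi_\eps(X^\eps_r)\,dr,
\]
so that $|Q_s|\le e^{CZ}(s-\theta)^\gamma$ by \eqref{key2} and \eqref{norms}. Solving the linear equation and integrating by parts, we get
\[
D^j_\theta\ell^\eps_t=\int_\theta^tK_H(s,\theta)\,dQ_s
=K_H(t,\theta)\,Q_t-\int_\theta^tQ_s\,\partial_sK_H(s,\theta)\,ds.
\]
There is no boundary term at $s=\theta$, because $K_H(s,\theta)=O((s-\theta)^{H-1/2})$ and $\gamma>\frac12$. By \eqref{dK} the last integrand is at most $e^{CZ}(s-\theta)^{\gamma+H-3/2}$ in modulus, and the exponent exceeds $-1$. Therefore
\[
|D^j_\theta\ell^\eps_t|\le e^{CZ}\big(K_H(t,\theta)+1\big),
\qquad\text{so}\qquad
\sup_{\eps>0}E\int_0^T|D_\theta\ell^\eps_t|^2d\theta<\infty
\]
by Proposition \ref{prop:N}. That proposition and \eqref{rate} also give $\ell^\eps_t\to\ell_t$ in $L^2(\Omega)$. By closedness, $\ell_t$ belongs to $\D^{1,2}$, and so do the components of $X^x_t=x+v\ell_t+B_t$.
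\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniq}]
We may assume $v\ne0$. Let $Y$ be a solution. Then a.s.\ $Y=x+vL+B$, where $L$ is a continuous version of $L_\cdot(Y)$. By \eqref{LT}, $L$ is nondecreasing with $L_0=0$. Put $L^\eps=\int_0^\cdot\varphi_\eps(Y_s)\,ds$ and $R=L-L^\eps$. Lemma \ref{lem:ibp} and \eqref{norms} give
\[
[L^\eta-L^\eps]\le N(1+|v|L_T)\,|\sqrt\eta-\sqrt\eps|.
\]
So $L^\eta$ converges uniformly a.s., necessarily to $L$, and $[R]=O(\sqrt\eps)$ a.s.

By the mean value formula, $z=L^\eps-\ell^\eps$ solves $z'=\tilde A'(z+R)$ with $z_0=0$, where
\[
\tilde A_t=\int_0^1\!\!\int_0^t\big\langle v,\nabla\varphi_\eps\big(x+v(uL_s+(1-u)\ell^\eps_s)+B_s\big)\big\rangle\,ds\,du.
\]
By Lemma \ref{lem:ibp}, \eqref{norms} and \eqref{apriori}, $[\tilde A]$ is a.s.\ bounded uniformly in $\eps$. Hence
\[
z_t=-e^{\tilde A_t}\int_0^tR_s\,d\big(e^{-\tilde A_s}\big)=O(\sqrt\eps)
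\]
uniformly in $t$, by Lemma \ref{lem:young}. Thus $L-\ell^\eps=R+z\to0$, that is, $L=\ell$.
\end{proof}

\appendix
\section{Technical results}

We need Young's inequality \cite{Young} only for smooth integrators, and in that case the classical bisection proof takes a few lines.

\begin{lem}\label{lem:young}
Let $g,h:[0,T]\to\R$ with $[g]<\infty$ and $h\in C^1$. Then
\[
\Big[\int_0^\cdot g_r\,dh_r\Big]\le C\,(|g_0|+[g])\,[h].
\]
\end{lem}

\begin{proof}
Put $J(s,t)=\int_s^t(g_r-g_s)\,dh_r$ and $\Lambda=\sup_{s<t}|J(s,t)|/(t-s)^{2\gamma}$. This is finite, because $|J(s,t)|\le[g]\sup|h'|\,(t-s)^{1+\gamma}$. With $m=(s+t)/2$,
\[
J(s,t)=J(s,m)+J(m,t)+(g_m-g_s)(h_t-h_m).
\]
Hence $\Lambda\le4^{-\gamma}(2\Lambda+[g][h])$, and $\Lambda\le[g][h]/(4^\gamma-2)$ since $\gamma>\frac12$. The claim follows from $\int_s^tg_r\,dh_r=g_s(h_t-h_s)+J(s,t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} L. Anzeletti, A. Richard, E. Tanr\'e, \emph{Regularisation by fractional noise for one-dimensional differential equations with distributional drift}, Electron. J. Probab. 28 (2023); arXiv:2112.05685.

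\bibitem{BOPP} D. Ba\~nos, S. Ortiz-Latorre, A. Pilipenko, F. Proske, \emph{Strong solutions of SDE's with generalized drift and multidimensional fractional Brownian initial noise}, arXiv:1705.01616 (2017).

\bibitem{BLMa} O. Butkovsky, K. L\^e, T. Matsuda, \emph{Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts}, arXiv:2611.16344 (2026).

\bibitem{BLMy} O. Butkovsky, K. L\^e, L. Mytnik, \emph{Stochastic equations with singular drift driven by fractional Brownian motion}, Probab. Math. Phys. 6 (2025), 857--912.

\bibitem{CG} R. Catellier, M. Gubinelli, \emph{Averaging along irregular curves and regularisation of ODEs}, Stochastic Process. Appl. 126 (2016), 2323--2366.

\bibitem{GG} L. Galeati, M. Gerencs\'er, \emph{Solution theory of fractional SDEs in complete subcritical regimes}, Forum Math. Sigma 13 (2025); arXiv:2207.03475.

\bibitem{GGu} L. Galeati, M. Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, arXiv:2004.00872 (2020).

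\bibitem{HS} J. M. Harrison, L. A. Shepp, \emph{On skew Brownian motion}, Ann. Probab. 9 (1981), 309--313.

\bibitem{Le} K. L\^e, \emph{A stochastic sewing lemma and applications}, Electron. J. Probab. 25 (2020), paper no. 38.

\bibitem{Nua} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\bibitem{Rio} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires faiblement d\'ependants}, Springer, 2000.

\bibitem{Young} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
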